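# Eight colours suffice for facial nonrepetitive colouring of plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertices of every plane graph can be coloured with 8 colours so that no facial path is coloured repetitively. The best previous bound was 22. For 3-connected plane graphs, 7 colours suffice. Five colours are known to be necessary in both classes.

## 1. Introduction

A *square* is a word $ww$ with $w$ nonempty. A word is *square-free* if no factor (block of consecutive letters) is a square. A *facial path* of a plane graph is a path that is a contiguous part of the boundary walk of a face. A vertex colouring is *facial nonrepetitive* if the colour word of every facial path is square-free. The least number of colours in such a colouring of $G$ is denoted by $\pi_f(G)$.

Harant and Jendrol' [8] conjectured that $\pi_f$ is bounded on plane graphs, and proved the bound 16 for Hamiltonian plane graphs. Barát and Czap [1] proved the conjecture with the bound 24. They also noted that the wheel with five spokes needs 5 colours. Bose, Dujmović, Morin and Rioux-Maldague [2] improved the bound to 22 for plane graphs, 11 for outerplane graphs and 7 for 2-connected outerplane graphs. To my knowledge, 22 is the best general bound to date. If all paths are required to be square-free, the optimal number for planar graphs lies between 11 and 768; see [5, 12].

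The following results are new.

**Theorem 1.** *Every plane graph $G$ satisfies $\pi_f(G)\le 8$.*

**Theorem 2.** *If every face of a plane graph $G$ is bounded by an induced cycle, then $\pi_f(G)\le 7$. In particular, this holds for every simple 3-connected plane graph.*

Theorem 1 also improves the outerplane bound of 11. The maximum of $\pi_f$ over plane graphs therefore lies between 5 and 8; we do not determine it. The proofs use neither a computer nor the Four Colour Theorem.

**Method.** We give three colours to a set $T$ whose components are paths and three-legged "tripods". A set $A$ receives five other colours, so that its vertices are square-free along each face when all other vertices are ignored. The components of $T$ are chosen to cut the problem into pieces, each sharing at most two vertices of $A$ with the rest. Colourings of these pieces can be combined by permuting colours. Finally, subgraphs hanging from cut vertices in $A$ are attached using random permutations of all eight colours.

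Disjoint palettes and projection onto one palette are used in [1, 2, 9]. Inserting extra letters into a ternary square-free word is a device of [3]. Our recursive cutting is inspired by Poh's use of paths [11] and by the tripod decompositions of [6]. A bound for the list version of the problem, which we do not consider, is proved in [7].

## 2. Preliminaries

Graphs are finite, are drawn on the sphere, and may have parallel edges. Deleting loops and passing to components destroys no facial path, so we assume that our graphs are loopless and connected. "Induced path" refers to the underlying simple graph.

The *corners* of a face are the occurrences of vertices in its cyclic boundary walk. A vertex is *repeated* on a face if it has more than one corner there. An *interval* of a cyclic sequence goes round at most once.

For a plane graph $H$, form the plane graph $H^+$ by placing a node in each face and joining it to each corner by an edge, called a *spoke*. We identify a face with its node. We often use the following fact.

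**Crossing principle.** *Let $i,j,k,l$ be distinct corners of a face $h$, in this cyclic order. In $H^+-h$, every path between the vertices of $i$ and $k$ meets every path between the vertices of $j$ and $l$. One-vertex paths are allowed.*

Otherwise, closing the two paths with spokes would give two closed curves that cross exactly once.

The *projection* of a word onto a set of letters is obtained by deleting all other letters. A projection of a square is a square or is empty. We use two classical theorems.

* **Dejean [4].** There is an infinite ternary word in which every factor $vuv$ with $v$ nonempty satisfies $|v|\le 3|u|$. Equivalently, no factor has exponent greater than $7/4$. We call any ternary word with this property a *Dejean word*. Dejean words are square-free.
* **Leech [10].** Define a substitution by
$$\mu(0)=0121021201210,\quad \mu(1)=1202102012021,\quad \mu(2)=2010210120102.$$
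Then $\mu^n(0)$ is square-free for every $n$.

Each $\mu^n(i)$ is a palindrome of odd length beginning with $i$. For $i\ne j$, the word $ij$ occurs in $\mu(0)$, so $\mu^n(i)\mu^n(j)$ is square-free.

**Lemma 3.** *Let $K$ be a connected set of vertices of a plane graph $H$. Let $k_1y_1,k_2y_2,k_3y_3$ be edges, not necessarily distinct, with $k_i\in K$ and $y_i\notin K$. Suppose that $y_1,y_2,y_3$ lie in one face of $H[K]$. Then there are a connected set $R\subseteq K$ containing $k_1,k_2,k_3$ and a 3-colouring of $R$ under which every facial path of $H$ contained in $R$ is square-free.*

*Proof.* Take a minimal connected set $R\subseteq K$ containing the $k_i$. Let $S$ be the underlying simple graph of $H[R]$. Every non-cut vertex of $S$ is one of the $k_i$. Fix a large $n$.

If $S$ is a tree, it has at most three leaves, so it consists of at most three paths leaving a common centre. Give each vertex at distance $m$ from the centre the letter $m$ places from the middle of $\mu^n(0)$. Every path then reads a factor of $\mu^n(0)$.

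Otherwise let $Q$ be a 2-connected block of $S$. For each vertex $q$ of $Q$, the component of $S-E(Q)$ containing $q$ contains a non-cut vertex of $S$. Hence $Q$ is a triangle, and each of these components contains exactly one such vertex. Each is therefore a path, possibly trivial, from a vertex of $Q$ to one of the $k_i$. Colour these three *legs*, starting at $Q$, by prefixes of $\mu^n(0)$, $\mu^n(1)$ and $\mu^n(2)$. Every path meeting at most two legs is square-free, and so is every path within $Q$.

Any other path contains a subpath $a'abc$, where $V(Q)=\{a,b,c\}$ and $a'$ is on the leg of $a$. Suppose that this subpath is facial. Its edges $ab,bc$ and an edge $ca$ form a cycle, and all the $y_i$ lie on one side $\Sigma$ of this cycle. Following the legs and the edges $k_iy_i$ shows that $a'$ lies in $\Sigma$ and that some edge leaves $b$ into $\Sigma$. The face along the subpath is incident with $a'$, so it lies in $\Sigma$. Then $ba$ and $bc$ are consecutive at $b$ on the side $\Sigma$, a contradiction. ∎

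The next lemma will be used at cut vertices.

**Lemma 4.** *Let $z=z'bz''$ be a square-free word with first letter $a$, where $b$ is a letter not occurring in $z''$. Suppose that either $a$ occurs at most once in $z'$, or the projection of $z'$ onto some three letters including $a$ is a Dejean word.*

*Then there is a set $\mathcal U$ of at most five nonempty words, at most three of them of length one, with the following property. If $u$ is square-free, contains no $a$, and has no suffix in $\mathcal U$, then $uz$ is square-free.*

*Proof.* For $1\le p<|z|$, let $v_p$ be the longest common prefix of $z$ and of $z$ with its first $p$ letters deleted. Since $z$ is square-free, $|v_p|<p$. Thus $z$ begins with $v_pu_pv_p$, where $|v_pu_p|=p$ and $u_p$ is nonempty. Call $p$ *dangerous* if $v_p$ is nonempty and $u_p$ contains no $a$. Put $\mathcal U=\{u_p: p\text{ is dangerous}\}$.

Let $u$ be square-free with no $a$. A square in $uz$ consists of a nonempty suffix $u'$ of $u$ followed by a nonempty prefix of $z$. Its first $a$ lies in its first half, so that prefix is $vu'v$ with $v$ nonempty. Then $p=|vu'|$ is dangerous and $u_p$ is a suffix of $u'$. It remains to count the dangerous numbers.

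Let $p<q$ be dangerous. Letter number $p+1$ of $z$ is $a$, so it lies in $v_q$ rather than in $u_q$. Consequently $v_p$ occurs after the first $q$ letters of $z$, as well as after the first $p$. Two occurrences of a nonempty word in a square-free word can neither overlap nor touch. Therefore
$$p<|v_q|\qquad\text{and}\qquad |v_pu_pv_p|<q. \tag{1}$$
In particular, $v_q$ contains at least twice as many letters $a$ as $v_p$.

Every $v_p$ is a prefix of $z'$, because the displayed letter $b$ does not recur. Call a dangerous $p$ *early* if $v_pu_pv_p$ is a prefix of $z'$. By (1), a dangerous $p$ is early in each of these cases:

* there are dangerous $q'>q>p$, since then $q<|v_{q'}|$;
* there is a dangerous $q>p$ with $|u_q|=1$, since then $|v_q|=q-1$.

If $p$ is early, then $a$ occurs twice in $z'$, so the Dejean hypothesis applies. Denote the projection by a bar. The word $\bar u_p$ is square-free on two letters, so $|\bar u_p|\le3$ and $|\bar v_p|\le9$. Hence $v_p$ contains at most five letters $a$. If $|u_p|=1$, then $|\bar v_p|\le 3$, and $v_p$ contains at most two.

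By the doubling above, there are at most three early numbers, and at most two with $|u_p|=1$. So there are at most five dangerous numbers, and at most three with $|u_p|=1$. ∎

## 3. Colouring patches

In this section each face has an arbitrary set of vertices that are *marked on that face*.

The *trace* of a face on a vertex set $A$ is obtained from its cyclic boundary walk by deleting the vertices outside $A$ and then replacing each maximal run of equal vertices by a single entry.

Suppose that $A$ is coloured with five colours. A face is *tidy* if its trace on $A$ has no repeated vertex, distinct consecutive vertices of the trace have different colours, and the five colours can be named $0,1,2,d,e$ so that the following hold in the trace.

* **(T1)** For every interval without the colour $e$, the projection of its colour word onto $\{0,1,2\}$ is a Dejean word.
* **(T2)** No marked vertex has colour $d$.
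* **(T3)** If there is a marked vertex, then every vertex of colour $e$ is marked. Otherwise at most one vertex has colour $e$.

The naming may depend on the face. Tidiness is thus preserved by permuting the five colours.

A *patch* in a plane graph $H$ is a triple $(W,\mathcal F,B)$, where $B\subseteq W\subseteq V(H)$ and $\mathcal F$ is a set of faces, satisfying two conditions:

* In the plane graph formed by $W\cup\mathcal F$ and the spokes between $W$ and $\mathcal F$, some face is incident with every vertex of $B$.
* Every vertex of $W\setminus B$ has all its neighbours in $W$ and all its faces in $\mathcal F$.

A *valid colouring* of the patch consists of disjoint sets $A,T\subseteq W$ with $B\subseteq A$, a colouring of $A$ with five colours, and a colouring of $T$ with three other colours, such that:

* **(V1)** Each component of $H[W\setminus(A\cup T)]$ has at most one neighbour in $H$, and that neighbour belongs to $A$.
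* **(V2)** Every facial path of a face in $\mathcal F$ that is contained in $T$ is square-free.
* **(V3)** Every face in $\mathcal F$ is tidy.

**Proposition 5.** *Every patch has a valid colouring. One may also impose either one of the following requirements.*

1. *Two prescribed distinct vertices $s,t\in B$ receive different colours.*
2. *Given a face $h\in\mathcal F$ containing at least two vertices of $B$, and a vertex $s\in B$ marked on $h$, the colour of $s$ is the one named $e$ on $h$.*

*Proof.* We prove existence and requirement 1 by induction on $|W|$, for all host graphs simultaneously. Requirement 2 is treated at the end.

If $|B|\le1$, or if $W=B$ has two vertices, take $A=B$ with distinct colours and $T=\emptyset$. All traces on $A$ have length at most two by the crossing principle, and the colouring is valid. So assume that $|B|\ge2$ and $|W|\ge3$, and fix $s,t$.

### Step 1. Redrawing the patch

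Start with the spokes between $W$ and $\mathcal F$. For each $f\in\mathcal F$, keep one spoke for each entry of its trace on $W$. Add a node $o$ in the face incident with all of $B$, and join it once to each vertex of $B$. For each node of $\mathcal F\cup\{o\}$ of degree at least two, join its cyclically consecutive neighbours by edges running alongside its spokes. Then erase all spokes and all nodes of $\mathcal F\cup\{o\}$.

This gives a loopless plane graph $H'$ on $W$. The node $o$ has become a face bounded by a cycle $C$ on $B$, possibly of length two. Each $f\in\mathcal F$ whose trace on $W$ has length at least two has become a face with that trace as its boundary walk. These faces keep their marks, and the other faces have none.

Every edge of $H$ with an end in $W\setminus B$ has a copy in $H'$. Hence $H'$ is connected. Moreover, a valid colouring of the patch $(W,\{\text{faces other than }o\},B)$ in $H'$ is valid for the original patch.

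We may therefore assume that $W=V(H)$, that $B=V(C)$ for a cycle $C$ bounding a face $o$, and that $\mathcal F$ consists of all other faces. We call these the *inner* faces.

### Step 2. Where to cut

Let $C_1,C_2$ be the two $s$–$t$ paths of $C$, each with $s$ deleted. We claim that one of the following holds.

* **(a)** Some component $K$ of $H-V(C)$ is adjacent to $s$, to a vertex of $C_1$, and to a vertex of $C_2$.
* **(b)** Some inner face $h$ with at least three distinct vertices contains $s$, a vertex of $C_1$, and a vertex of $C_2$.

Suppose first that $s$ and $t$ are adjacent. The inner faces are connected to one another across edges. If every inner face incident with an $st$-edge had only the vertices $s,t$, then so would every inner face, contrary to $|W|\ge3$. Thus (b) holds.

Now suppose that $s,t$ are nonadjacent and that (a) fails. Temporarily delete the components of $H-V(C)$ whose only neighbour is $s$. Then $s$ is not a cut vertex, so it is not repeated on any face.

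Define the *targets* of an edge $sv$ as follows. If $v\in V(C)$, the only target is $v$. Otherwise the targets are the neighbours, other than $s$, of the component of $H-V(C)$ containing $v$. The targets of each edge lie entirely in $C_1-t$ or entirely in $C_2-t$. This divides the edges at $s$ into two types.

The two edges of $C$ at $s$ have different types. Hence some inner corner at $s$ lies between edges $sv,sv'$ of different types. The boundary walk of that face runs from $v$ to $v'$ avoiding $s$. This walk meets $C$, since the types differ. Its first vertex on $C$ is a target of $sv$, and its last is a target of $sv'$. After the deleted components are restored, $s,v,\dots,v',s$ is still part of the boundary walk of an inner face. This proves (b).

### Step 3. Pieces and reassembly

In each case we will choose disjoint vertex sets $A_0$ and $T_0$, where $T_0$ avoids $C$, and $A_0$ contains $s$ and meets both $C_1$ and $C_2$. Put $Z=T_0$ in case (a) and $Z=T_0\cup\{h\}$ in case (b). The set $Z$ will be connected in $H^+$ and adjacent to every vertex of $A_0$.

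A *piece* is a component of $H^+-(Z\cup A_0\cup\{o\})$. Its *feet* are its neighbours in $A_0$. In case (b), a piece adjacent to $h$ is called *pendant*. All other pieces are *ordinary*. We record three facts.

**(P1)** *No piece has three feet on $C$.* Otherwise these feet, the piece, $o$ and $Z$ would give a $K_{3,3}$ minor.

**(P2)** *If $t\notin A_0$, then $s$ is not a foot of the piece containing $t$.* Choose vertices $x,y$ of $A_0$ on $C_1,C_2$ respectively. A cycle passing through $o,x,Z,y$ separates $s$ from $t$.

**(P3)** *Each ordinary piece $P$ defines a patch $(W_P,\mathcal F_P,B_P)$.* Here $W_P$ consists of the feet and the vertices of $H$ in $P$, and $\mathcal F_P$ consists of the faces in $P$. The set $B_P$ consists of the feet and the vertices of $H$ in $P$ adjacent to $o$ or to $T_0$.

The second patch condition is immediate. For the first, take a cycle through $o$, $Z$ and two vertices of $A_0\cap V(C)$. The piece lies on one side of this cycle. Thus $o$ and $Z$ lie in a single face of the spoke graph of the patch. Each vertex of $B_P$ is joined to $o$ or to $Z$, so it is incident with that face.

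In Steps 4 and 5 we verify the following.

* **(i)** Each piece has at most two feet. If $t\notin A_0$, the feet of the piece containing $t$ lie on $C$.
* **(ii)** The only neighbours of a pendant piece in $H^+$ are $h$ and a single foot.
* **(iii)** The set $T_0$ has a 3-colouring under which all facial paths within $T_0$ are square-free.
* **(iv)** For any $t^*\in A_0\cap V(C)$ other than $s$, the set $A_0$ has a 5-colouring in which $s,t^*$ have different colours, the feet of each piece have different colours, and, in case (b), $h$ is tidy with respect to $A_0$.

These statements complete the induction, as we now show. Every ordinary piece satisfies $|W_P|<|W|$. In case (a), this is because $T_0$ is nonempty. In case (b), it is because $W_P$ contains at most two vertices of $h$. By induction, colour each of these patches with its feet coloured differently. Leave the pendant pieces uncoloured.

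If $t\in A_0$, put $t^*=t$. Otherwise the piece containing $t$ is ordinary, by (ii). If $t$ has the colour of one of its feet, let $t^*$ be that foot; this is allowed by (i) and (P2). In the remaining case choose $t^*$ arbitrarily.

Apply (iii) and (iv). Permute the five colours in each ordinary piece to agree with the colours of its feet. In the remaining case above, the piece containing $t$ has at most two feet and $t$ has a colour different from theirs. We can therefore choose its permutation so that $t$ also avoids the colour of $s$. In all cases, $s$ and $t$ now have different colours.

Take the union of these colourings. All vertices of $C$ belong to $A$. Each uncoloured component lies in one piece, so (V1) holds. Within a piece, all vertices adjacent to $T_0$ belong to $A$. Hence a path in $T$ lies in $T_0$ or in one ordinary piece, and (V2) holds.

A face in an ordinary piece has all its vertices in $W_P\cup T_0$, so it remains tidy. A face in a pendant piece has at most one coloured vertex. In case (b), the vertices of $A$ on $h$ are exactly those of $A_0$. Thus (V3) holds.

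### Step 4. Case (a)

Choose neighbours $x,y$ of $K$ on $C_1,C_2$ respectively, and put $A_0=\{s,x,y\}$. These vertices lie in one face of $H[K]$, since they lie on $C$. Apply Lemma 3 to edges from $K$ to $s,x,y$, and let $T_0$ be the resulting set.

Statement (i) follows from (P1), statement (ii) is vacuous, and (iii) is given by the lemma. For (iv), give the vertices of $A_0$ distinct colours.

### Step 5. Case (b)

Let $X$ be the set of vertices of $C$ on $h$. Then $|X|\ge2$. We recursively define intervals of corners of $h$, called *gaps*. The *ends* of a gap are the vertices at the corners immediately before and after it. A gap is *closed* if its ends are equal, and *open* otherwise.

The *top gaps* are the maximal intervals containing no vertex of $X$. For each open gap $\gamma$, do the following.

* Choose an induced path $R_\gamma$ from the first vertex of $\gamma$ to its last vertex, using only vertices of $\gamma$.
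* Let $Y_\gamma$ be the set of vertices of $\gamma$ that are outside $R_\gamma$ but adjacent to it.
* Let the *child gaps* of $\gamma$ be its maximal subintervals containing no vertex of $R_\gamma\cup Y_\gamma$.

The ends of each child gap belong to $Y_\gamma$. Closed gaps are not subdivided. Put
$$T_0=\bigcup_\gamma V(R_\gamma),\qquad A_0=X\cup\bigcup_\gamma Y_\gamma .$$
Every other vertex of $h$ lies in a closed gap.

**Proof of (iii).** The ends of a top gap are equal or are joined by a path through $o$. The ends of a child of $\gamma$ are equal or are joined by a path with interior in $R_\gamma$. A vertex of the gap is neither on this joining path nor adjacent to its interior. By the crossing principle, it has no corner of $h$ outside the gap, and its neighbours on $h$ are in the gap or are ends of the gap.

It follows that the sets $X$, $Y_\gamma$ and $V(R_\gamma)$ are pairwise disjoint, and that no edge joins two different paths $R_\gamma$. Colour each $R_\gamma$ by a ternary square-free word.

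**Proof of (ii).** A pendant piece contains a vertex of a closed gap, with end $x$, say. By the crossing principle, every path in $H^+-h$ from this vertex to $A_0\cup T_0$ passes through $x$. The same holds for paths to $o$, because $o$ has a neighbour in $X\setminus\{x\}$. This proves (ii).

**The trace of $h$ on $A_0$.** Call $X$ and the nonempty sets $Y_\gamma$ *families*.

For $x\in X$ and $x',x''\in X\setminus\{x\}$, corners cannot occur in the cyclic order $x,x',x,x''$. Indeed, $x'$ and $x''$ are equal or are joined through $o$. Similarly, no vertex of $R_\gamma\cup Y_\gamma$ other than $y$ occurs in $\gamma$ between two corners of a vertex $y\in Y_\gamma$. Such a vertex would be joined along $R_\gamma$ to the first vertex of $\gamma$ by a path avoiding $y$.

Thus the boundary walk orders $X$ cyclically and each $Y_\gamma$ linearly. Call consecutive members of a family *siblings*. The ends of every open gap are siblings. The trace of $h$ on $A_0$ is obtained from the cyclic sequence $X$ by recursively inserting each $Y_\gamma$ between the ends of $\gamma$. In particular, it has no repeated vertex.

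**Proof of (i).** Two feet $y,y'$ of a piece are joined by a path with interior in the piece. This path avoids every $R_\gamma$. By the crossing principle, $y$ and $y'$ lie in exactly the same open gaps, so they belong to the same family.

They must be siblings. If they belonged to $Y_\gamma$ and another member lay between them, that member would be joined along $R_\gamma$ to the first vertex of $\gamma$, contradicting the crossing principle. If they were nonconsecutive in $X$, a path through $o$ between two other members of $X$ would give the same contradiction.

Three vertices can be pairwise siblings only in $X$. Hence (P1) shows that there are at most two feet.

Finally, a foot outside $X$ of the piece containing $t$ would lie in an open gap $\gamma$. It would be joined to $s$ through that piece and $o$, avoiding $R_\gamma$. This again contradicts the crossing principle.

**Proof of (iv).** Write $X=\{x_1,\dots,x_k\}$ in cyclic order, with $x_1=s$ and $x_j=t^*$. Call $\{x_1,x_j\}$ and all sibling pairs *required pairs*. We construct a set $D\subseteq A_0$ with two properties:

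* no two distinct vertices of $D$ are consecutive in the trace;
* every required pair has exactly one member in $D$, apart from at most one *exceptional pair*, which has none.

Reversing the cyclic order replaces $j$ by $k+2-j$. We may therefore assume that $j$ is even, or that $j$ is odd and $k$ is even. In the first case, put into $D$ the vertices $x_i$ with $i$ odd and $i<k$. Only $\{x_{k-1},x_k\}$ can be exceptional. In the second case, put into $D$ the vertices $x_i$ with $i$ even. Only $\{x_1,x_j\}$ is exceptional.

Now process the open gaps, parents before children. At most one end of $\gamma$ is in $D$. Put alternate members of $Y_\gamma$ into $D$. If an end is in $D$, choose the parity so that the member of $Y_\gamma$ next to that end is not. Both properties are preserved.

Choose $w\in A_0$ as follows, with marks referring to $h$. If $D$ has a marked vertex, let $w$ be one. Otherwise let $w$ be a marked vertex of $A_0$ if there is one, and an arbitrary vertex if there is none. Give colour $e$ to $w$ and to all marked vertices of $D$. Give colour $d$ to the rest of $D$.

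Read the remaining vertices along the trace, starting after $w$, and colour them by a factor of an infinite Dejean word on $\{0,1,2\}$. If they include both members of the exceptional pair, choose the factor so that these two colours differ. This is possible because an infinite square-free word is not eventually periodic.

All required pairs, and all distinct consecutive vertices of the trace, now have different colours. Conditions (T2) and (T3) hold by construction. An interval without $e$ avoids $w$, so (T1) holds. This proves (iv) and completes the induction.

### Requirement 2

Carry out Step 1. Then apply the construction of case (b) to the prescribed face $h$, with $t=x_2$. The assumption that $h$ has three vertices served only to make the pieces smaller. It is no longer needed, since all patches are now known to have valid colourings with requirement 1.

We have $j=2$, so $s\in D$. As $s$ is marked, it receives colour $e$. ∎

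## 4. Proof of Theorem 1

We prove a rooted statement. It implies Theorem 1, since a connected graph with an edge has a non-cut vertex, and such a vertex is not repeated on any face.

**Theorem 6.** *Let $r$ be a vertex with exactly one corner in a face $h$ of a connected plane graph $G$ with at least one edge. Then $G$ has a facial nonrepetitive 8-colouring in which, on every facial path of $h$ containing $r$, no other vertex has the colour of $r$.*

*Proof.* We use induction on $|V(G)|$.

### Step 1. The initial colouring

Let $r=v_0,v_1,\dots,v_n=r$ be the boundary walk of $h$. Let $Q_1,Q_2$ be the maximal facial paths of $h$ starting at $r$ in the two directions.

We first find a connected set $R\subseteq V(h)\setminus\{r\}$ that contains $v_1$ and every vertex of $Q_1\cup Q_2$ that is repeated on $h$. It will have a 3-colouring under which the facial paths within $R$ are square-free.

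If no vertex is repeated on $h$, take $R=\{v_1\}$. Otherwise let $j$ be least such that $v_j=v_i$ for some $0<i<j$. Then $Q_1=v_0\dots v_{j-1}$. Put $q_1=v_i$ and $I_1=\{v_{i+1},\dots,v_{j-1}\}$. The set $I_1$ is nonempty, and the crossing principle shows that none of its vertices is repeated on $h$.

If $v_m$ is repeated and $0<m<i$, its next corner comes after position $j$. The crossing principle then shows that every $r$–$q_1$ path contains $v_m$.

Define $q_2$ and $I_2$ in the same way from the other direction. Each of $I_1,I_2$ is a maximal run of unrepeated vertices, flanked by two corners of one vertex. Hence
$$K=V(h)\setminus(\{r\}\cup I_1\cup I_2)$$
is connected and contains $v_1,q_1,q_2$. Apply Lemma 3 to the edge $v_1r$, an edge from $q_1$ to $I_1$, and an edge from $q_2$ to $I_2$. Their ends outside $K$ are on $h$, so they lie in one face of $G[K]$. The resulting set $R$ is as required, because $R\cup\{r\}$ contains paths from $r$ to $q_1$ and $q_2$.

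On every face, mark the repeated vertices. In addition, mark $r$ on $h$. Let $N(R)$ be the set of neighbours of $R$ outside $R$. Since $R$ is connected,
$$\bigl(V(G)\setminus R,\ \{\text{all faces}\},\ N(R)\bigr)$$
is a patch.

Take a valid colouring of this patch in which $r$ has the colour named $e$ on $h$. If $h$ has a vertex outside $R\cup\{r\}$, then the walk $v_1\dots v_{n-1}$ contains a second vertex of $N(R)$, so requirement 2 of Proposition 5 applies. Otherwise the trace of $h$ is just $r$, and we may simply name its colour $e$.

Add $R$ to $T$, using the three colours of $T$. Since $N(R)\subseteq A$, every facial path within $T$ remains square-free.

### Step 2. The core and its branches

A *lobe* at $x\in A$ is a component of $G-x$ that does not contain $R$. Let the *core* $G_0$ be obtained by deleting all lobes. The components of $G-V(G_0)$ are precisely the lobes at vertices of $A\cap V(G_0)$. By (V1), every vertex of $G_0$ is coloured. We keep these colours and will colour everything outside $G_0$ afresh.

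Fix $x\in A\cap V(G_0)$. By planarity, edges to two different components of $G-x$ cannot alternate around $x$. Define the *span* of a lobe at $x$ to be the shortest interval of edges around $x$ that contains all edges to the lobe and no edge to the component containing $R$. Spans are nested or disjoint. For each maximal span, the subgraph induced by $x$ and the lobes whose edges lie in that span is a *branch* at $x$.

Let $L$ be such a branch, and let $h_L$ be its face containing the rest of $G$. The first and last edges of its span go to the same lobe, so they coincide or lie on a common cycle. Therefore $x$ has exactly one corner in $h_L$. Since $L$ avoids $R$, the induction hypothesis applies to $(L,h_L,x)$.

The two corners of $G$ immediately before and after the span are the *gates* of $L$. A boundary walk entering at one gate goes round $h_L$ and leaves at the other. Thus both gates belong to one face of $G$, on which $x$ is repeated. A facial path with edges both inside and outside $L$ passes through a gate. Its part in $L$ is a facial path of $h_L$ with end $x$.

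### Step 3. Facial paths in the core

We have $r\in V(G_0)$. The first edges of $Q_1,Q_2$ are not in branches at $r$, because $v_1$ and $v_{n-1}$ are connected to $R$ in $G-r$. Neither path contains a vertex of $A$ repeated on $h$, so neither passes through a gate. Hence both lie in $G_0$.

Every facial path of $h$ containing $r$ lies in $Q_1\cup Q_2$. Its only marked vertex in $A$ is $r$. By (T3), no other vertex on it has the colour of $r$. This proves the rooted assertion, and shows that the colour word of such a path is not a square.

Now let $Q$ be a facial path within $G_0$ along a face $f$, not containing $r$ if $f=h$. Its vertices in $A$ form an interval of the trace of $f$. We claim:

$(*)$ *Only the first and the last of these vertices can be marked on $f$.*

Indeed, a marked vertex $x\in A$ on $Q$ is repeated on $f$, but occurs only once in the trace. When the vertices outside $A$ are deleted from the boundary walk, the occurrences of $x$ therefore form a single run of length at least two. Since $Q$ contains only one of them, it cannot contain vertices of $A$ on both sides of $x$.

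Suppose that the colour word of $Q$ is a square. Then $Q\not\subseteq T$, so its projection $w$ onto the five colours of $A$ is also a square.

If $w$ contains $e$, it contains $e$ at least twice. By (T3) and $(*)$, the letter $e$ occurs exactly at the two ends of $w$. This forces $w=ee$, contrary to tidiness. If $w$ contains no $e$, then (T1) forces its projection onto $\{0,1,2\}$ to be empty. So $w$ contains $dd$, again contrary to tidiness.

Thus all facial paths of $G$ within $G_0$ are square-free.

### Step 4. Attaching the branches

We colour the branches one at a time, keeping every fully coloured facial path of $G$ square-free.

Let $L$ be the next branch, attached at a vertex $x$ of colour $a$. Take the colouring of $(L,h_L,x)$ given by induction. Apply a uniformly random permutation of the eight colours, subject to $x$ receiving colour $a$.

Fix a gate of $L$, belonging to a face $f$. Take the maximal facial path in $L$ that ends at this gate, and let $u$ be its colour word with the last letter removed. By induction, $u$ is square-free and contains no $a$.

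Let $S$ be the maximal facial path that starts at the gate, runs away from $L$, and uses only previously coloured vertices. Its colour word $z$ is square-free and begins with $a$. We check the hypotheses of Lemma 4.

Let $S_0$ be the maximal initial part of $S$ in $G_0$. The rest of $S$, if any, lies in one branch attached at the last vertex of $S_0$. Let $x'$ be the last vertex of $A$ on $S_0$. Write $z=z'bz''$, where $b$ corresponds to $x'$. Either the vertices after $x'$ all belong to $T\cap V(G_0)$, or they lie in a branch attached at $x'$. In both cases $b$ does not occur in $z''$; in the second case this is the rooted assertion for that branch.

The vertex $x\in A$ is repeated on $f$. If $f=h$, it is therefore not on $Q_1\cup Q_2$, so $S$ does not contain $r$. Hence $(*)$ applies to $S_0$. Use the colour names of $f$. Since $x$ is marked, (T2) gives $a\ne d$. By (T3) and $(*)$, only the first letter of $z'$ can be $e$. There are two possibilities.

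* If $a=e$, then $a$ occurs at most once in $z'$.
* If $a\in\{0,1,2\}$, then $z'$ contains no $e$, and its projection onto $\{0,1,2\}$ is a Dejean word by (T1).

Lemma 4 now provides a set $\mathcal U$ that does not depend on the random permutation. The last letter of $u$ is uniform among seven colours. If $|u|\ge2$, its last two letters are uniform among the $42$ ordered pairs of distinct such colours. Consequently
$$\Pr(uz\text{ contains a square})\le\frac37+\frac2{42}=\frac{10}{21}.$$

There are two gates, and $20/21<1$. So some permutation works at both. Every newly coloured facial path either is a facial path of $L$ or reads, up to reversal, a factor of one of the two words $uz$. It is therefore square-free.

After all branches have been attached, we have the required colouring. ∎

## 5. Proof of Theorem 2

Call a patch $(W,\mathcal F,B)$ *plain* if each face of $\mathcal F$ containing a vertex of $W\setminus B$ has the following properties: it has no repeated vertex, and any two adjacent vertices of $W\setminus B$ on it are consecutive on it.

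Plainness is preserved throughout the proof of Proposition 5. It passes to pieces because $W_P\setminus B_P\subseteq W\setminus B$. The redrawing in Step 1 does not change adjacency within $W\setminus B$. After redrawing, each face at a vertex of $W\setminus B$ is either the trace of an old face or a face of length two between two copies of an old edge.

For plain patches, the proof of existence and requirement 1 works with four colours on $A$ if "tidy" is replaced by the following condition: *the trace on $A$ has no repeated vertex, and each of its intervals is square-free.*

The base cases and case (a) use at most three colours on the vertices they colour directly. The permutation that separates the colours of $s$ and $t$ needs only four colours, since there are at most two feet. In case (b), every top gap is an induced path. Hence $R_\gamma$ is the whole gap for every open gap $\gamma$, all the sets $Y_\gamma$ are empty, and $A_0=X$. Give $s$ the fourth colour, and colour the rest of $X$ in order by a ternary square-free word. This gives (iv) with the new meaning of "tidy". Nothing else in the proof changes.

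Now let every face of $G$ be bounded by an induced cycle. Then $G$ has no cut vertex. Let $B$ consist of the two ends of an edge. The triple $(V(G),\{\text{all faces}\},B)$ is a plain patch. Colour it as above. By (V1) and the absence of cut vertices, no vertex is left uncoloured.

A facial path whose colour word is a square cannot lie in $T$, by (V2). Its vertices in $A$ would therefore form an interval of a trace whose colour word is a square, which is impossible. Thus $\pi_f(G)\le4+3=7$. ∎
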